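\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[authoryear]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\T}{^\intercal}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
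\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gf}{\Gamma^{\mathrm{fast}}}
\newcommand{\Gd}{\Gamma^{\mathrm{DT}}}

\begin{document}

\title{The Exact Threshold for Signed Support Recovery\\ in High-Dimensional Single Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the critical sample size for recovering the signed support of $\bbeta$ in the model $Y=f(\bX\T\bbeta,\varepsilon)$, where $\bX\sim N_p(0,\mathbb{I}_p)$, the link $f$ is unknown, and $\bbeta$ has $s$ nonzero entries equal to $\pm1/\sqrt s$. Let $I$ and $J$ be the mutual information and the Fisher information that $Y$ carries about $\bX\T\bbeta$. If $s\to\infty$, $s\le p/2$ and $\log s/\log p\to\theta\in[0,1]$, then the critical value of $\Gamma=\frac{n}{s\log(p-s)}$ is
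\[
\Gamma^*=\max\Big\{\frac{1-\theta}{I},\ \frac{2(1+\sqrt\theta)^2}{J}\Big\}.
\]
Below $\Gamma^*$ every procedure fails with probability tending to one, even if it knows the model. Above $\Gamma^*$ a single procedure, which knows neither $f$, nor the law of $\varepsilon$, nor $s$, succeeds with probability tending to one. No regularity is required of $f$ or $\varepsilon$. When $J<\infty$ and $\e[\bX\mid Y]\neq0$, a nearly linear time version of the procedure attains $\Gamma^*$ for all $\theta$ above an explicit value. We also compute the threshold of diagonal thresholding sliced inverse regression, and show that it is strictly larger than $\Gamma^*$.
\end{abstract}

\section{Introduction}

When predictors outnumber observations, the relevant ones usually have to be selected before anything is known about the shape of the regression. Sufficient dimension reduction methods are designed for this situation. The best known of them is sliced inverse regression (SIR), due to \citet{li1991}, which estimates the relevant directions from averages of the predictors over slices of the response. It is natural to ask how many observations are needed for selection of this kind, and how many of them are the price of not knowing the regression function.

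We answer both questions for the single index model (SIM)
\begin{equation}\label{model}
Y=f(\bX\T\bbeta,\varepsilon),\qquad \bX\sim N_p(0,\mathbb{I}_p),\qquad
\bbeta\in\cB_{p,s}:=\big\{\bb\in\{0,\pm s^{-1/2}\}^p:\|\bb\|_0=s\big\}.
\end{equation}
Here $f$ is measurable and real valued, and $\varepsilon$ is independent of $\bX$. From $n$ i.i.d.\ observations we wish to recover $\sign(\bbeta)$ up to a global sign, which is not identifiable when $f$ is unknown.

This problem was studied by \citet{neykov2015} in terms of the rescaled sample size $\Gamma=\frac{n}{s\log(p-s)}$. Write $Z=\bX\T\bbeta$ and $C_V=\var(\e[Z\mid Y])$. They assume that $s=O(p^{1-\delta})$, that $s$ is known, that $C_V>0$, and that $Y$ is continuous with an inverse regression curve satisfying a condition called sliced stability. They prove that diagonal thresholding SIR (DT-SIR) and a semidefinite program both succeed when $\Gamma$ exceeds a large constant. They also prove, for the linear model and some related ones, that every method errs with probability at least $1/2$ when $\Gamma$ is below a small constant.

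We replace these two constants by one, for every link. Throughout the paper, the pair $(f,\varepsilon)$ is fixed, $Y$ is not independent of $Z$, and $p\to\infty$ with
\begin{equation}\label{regime}
s\to\infty,\qquad s\le p/2,\qquad \frac{\log s}{\log p}\to\theta\in[0,1].
\end{equation}
Let $I\in(0,\infty]$ be the mutual information between $Z$ and $Y$. Let $J\in(0,\infty]$ be the Fisher information, which equals $\e[(\partial_z\log p(Y\mid Z))^2]$ in regular models and is defined in general in (\ref{IJ}). With the convention $1/\infty=0$, put
\begin{equation}\label{thresholds}
\Gamma^*=\max\Big\{\frac{1-\theta}{I},\ \frac{2(1+\sqrt\theta)^2}{J}\Big\},\qquad
\Gf=\max\Big\{\frac{2(1-\theta)}{C_V},\ \frac{2(1+\sqrt\theta)^2}{J}\Big\}.
\end{equation}
Our main contribution is that $\Gamma^*$ is the exact threshold. Below it recovery is impossible even when the link is known (Theorem \ref{thm:lower}). Above it recovery is possible without knowledge of the link, the noise or the sparsity (Theorem \ref{thm:upper}). To first order, therefore, ignorance of the link costs nothing. The first term of $\Gamma^*$ is the cost of finding most of the support, and the second is the cost of getting the last few coordinates right. The threshold is their maximum because the same observations can be made to do both jobs.

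Our second contribution is a nearly linear time algorithm that succeeds above $\Gf$ (Theorem \ref{thm:fast}). It is exactly optimal whenever the Fisher term is the larger one in $\Gf$. For linear regression with unit noise variance, this is the whole range $\theta\ge1/9$, in which DT-SIR needs at least twice as many observations (Proposition \ref{prop:DT}).

\subsection{Related Work}

For an unknown link, the guarantees that we know of are sharp at best up to constant factors. Besides \citet{neykov2015}, they include the analysis of the Lasso by \citet{neykov2016}, the estimation theory for sparse SIR of \citet{lin2018} and \citet{lin2021}, and the bounds of \citet{mazumdar2025} for binary signals in generalized linear models.

For a known link, the first term of $\Gamma^*$ is familiar. \citet{scarlett2017} developed a general information-density framework that gives strong converses, and gives exact thresholds under certain scalings of the sparsity and the noise. Our proof that the first term is necessary is this standard argument. The same term governs \emph{approximate} recovery in the all-or-nothing results of \citet{gamarnik2022} and \citet{reeves2019} for linear regression, of \citet{luneau2020} for generalized linear models with $\theta>8/9$, and of \citet{nilesweed2021} for noiseless discrete channels. Theorem \ref{thm:lower} shows that this term does not suffice for exact recovery when $J<\infty$ and $\theta$ is large.

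The factor $(1+\sqrt\theta)^2$ is known from the normal means problem and from linear regression with weak signals; see \citet{genovese2012}, \citet{ji2012} and \citet{butucea2018}. The closest work here is that of \citet{ndaoud2020}, who sharpen the order-optimal bounds of \citet{wainwright2009} for Gaussian linear regression. They bound the Hamming risk from both sides through a normal means problem, so the Fisher term for that model is implicit in their results. Their selector spends a separate subsample of order $s\log(ep/s)$ on a pilot estimate, which in our setting loses a constant factor unless $\theta=1$. To our knowledge, the exact recovery threshold for $0<\theta<1$ has not been determined before, even in the linear model with a fixed signal-to-noise ratio.

Our procedure borrows several ideas. Refining an almost correct solution coordinate by coordinate is how exact recovery is achieved in block models \citep{abbe2016}, where \citet{mossel2016} hold out random groups of vertices for this purpose. Testing a predictor with a statistic built from the other predictors and the response is the principle of the conditional randomization test \citep{candes2018} and of its distilled form \citep{liu2022}. Learning the score function goes back to adaptive estimation \citep{bickel1982}, and the variational form of the Fisher information that we use is that of \citet{huber1981} and \citet{hyvarinen2005}. Our exhaustive pilot is a relative of the maximum mutual information decoder of \citet{goppa1975}. Our fast pilot is the linear estimator of \citet{plan2017}, and the constant $2$ in its threshold is the usual one for approximate recovery of sparse normal means \citep[see, e.g.,][]{takeuchi2026}.

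\subsection{Preliminaries and Notation}

The design matrix $\XX\in\RR^{n\times p}$ has rows $\bX_i$ and columns $\XX_j$. We write $\Yb=(Y_i)_{i\le n}$, $\Zb=\XX\bbeta$, $[p]=\{1,\dots,p\}$, and $S$ for the support of $\bbeta$. For $B\subset[p]$, the matrix $\XX_B$ consists of the columns in $B$, and $\bbeta_B$ is $\bbeta$ with the entries outside $B$ set to zero. Scalar functions act on vectors entrywise, and $\|\cdot\|$ is the Euclidean norm. ``With high probability'' means with probability tending to one.

Let $\gamma=N(0,1)$, and let $D(\cdot\|\cdot)$ be the Kullback--Leibler divergence. For a probability measure $\nu$ on $\RR$, put $\cJ(\nu)=\int(q'/q)^2\,d\nu$ if $d\nu=q\,d\gamma$ with $q$ locally absolutely continuous, and $\cJ(\nu)=\infty$ otherwise. If $\nu_y$ is the law of $Z$ given $Y=y$, then
\begin{equation}\label{IJ}
I=\e\,D(\nu_Y\|\gamma),\qquad J=\e\,\cJ(\nu_Y).
\end{equation}

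We use the following classical facts. The Donsker--Varadhan formula states that
\begin{equation}\label{DV}
D(\nu\|\gamma)=\sup_u\Big\{\int u\,d\nu-\log\int e^u\,d\gamma\Big\},
\end{equation}
where $u$ may range over all bounded measurable functions or over $C_c^\infty(\RR)$. For $c\in[0,1]$, let $\nu^{(c)}$ be the law of $\sqrt c\,A+\sqrt{1-c}\,\xi$, where $A\sim\nu$ and $\xi\sim\gamma$ are independent. Then
\begin{equation}\label{LSI}
D(\nu\|\gamma)\le\tfrac12\cJ(\nu),\qquad
D(\nu^{(c)}\|\gamma)\le c\,D(\nu\|\gamma),\qquad
D(\nu\|\gamma)\le D(\nu^{(c)}\|\gamma)+\tfrac{1-c}2\cJ(\nu).
\end{equation}
The first inequality is Gross's logarithmic Sobolev inequality, and the second is the resulting decay of entropy. The third follows from de Bruijn's identity $\frac{d}{dc}D(\nu^{(c)}\|\gamma)=\cJ(\nu^{(c)})/(2c)$ and the bound $\cJ(\nu^{(c)})\le c\,\cJ(\nu)$. See \citet[Chapter 5]{bakry2014}. Since Gaussian laws maximize entropy for a given variance, we also have $2I\ge-\log(1-C_V)$. Hence
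\begin{equation}\label{order}
C_V<2I\le J,
\end{equation}
and in particular $\Gamma^*\le\Gf$.

\subsection{Organization}

Section \ref{sec:main} contains the procedures and the results, and Section \ref{sec:examples} evaluates the thresholds in examples. The lower bound is proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:disc} lists what remains open. The lemmas and Proposition \ref{prop:DT} are proved in Appendix \ref{app}.

\section{Main Results}\label{sec:main}

We first show that $I$, $J$ and $C_V$ can always be approached through finitely many slices of the response. This takes the place of sliced stability. We then state the results on support recovery.

\subsection{Sliced Test Functions}

Let $\cU$ be the set of compactly supported $C^2$ piecewise polynomials on $\RR$ with finitely many knots, whose knots and coefficients are all rational.

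\begin{mydef}[Sliced test functions]
The family $\cD$ consists of all functions
\[
\psi(z,y)=\sum_{l=1}^H u_l(z)\,\mathbf 1(a_l<y\le a_{l+1}),
\]
where $H\ge1$, $u_l\in\cU$, and $-\infty=a_1<a_2<\dots<a_{H+1}=\infty$ with $a_2,\dots,a_H$ rational. We list this countable family in order of description length, and write $\cD_L$ for its first $L$ members.
\end{mydef}

A prime denotes the derivative in $z$. For $g\in\cD$, let $\bar g(z,y)=g(z,y)-\log\int e^{g(x,y)}\gamma(dx)$. For $g,\psi\in\cD$ define
\begin{gather*}
I[g]=\e\,\bar g(Z,Y),\qquad C[g]=\e\big[2Zg(0,Y)-g(0,Y)^2\big],\\
J[\psi]=\e\big[2Z\psi(Z,Y)-2\psi'(Z,Y)-\psi(Z,Y)^2\big].
\end{gather*}

\begin{lemma}\label{lem:var}
For any pair of real random variables $(Z,Y)$ with $Z\sim N(0,1)$,
\[
I=\sup_{g\in\cD}I[g],\qquad J=\sup_{\psi\in\cD}J[\psi],\qquad C_V=\sup_{g\in\cD}C[g].
\]
If $J<\infty$, then also $\big(\sqrt{\e\,\psi(Z,Y)^2}-\sqrt J\big)^2\le J-J[\psi]$ for all $\psi\in\cD$.
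\end{lemma}

\subsection{Optimal sample size for support recovery}

\subsubsection{Information theoretic barrier}

The lower bound holds link by link, and it applies already to the unsigned support.

\begin{theorem}\label{thm:lower}
Assume (\ref{regime}) and $\limsup\Gamma<\Gamma^*$. Let $\bbeta$ be uniformly distributed over the vectors of $\cB_{p,s}$ with nonnegative entries. Then every estimator $\widehat S$ satisfies $\p(\widehat S=S)\to0$, even if it is randomized and depends on $f$, $s$ and the law of $\varepsilon$.
\end{theorem}

\subsubsection{Optimality of held-out score thresholding}

Splitting the observations between a pilot estimate and a refinement would lead to the sum of the two terms in (\ref{thresholds}). We split the predictors instead. The following observation makes this possible.

\begin{lemma}\label{lem:gauss}
Fix $B\subset[p]$, and put $\Ub=\XX\bbeta_B$ and $\tau=\|\bbeta_B\|$. Let $\bw\in\RR^n$ be a function of $(\XX_{B^c},\Yb)$ with $\|\bw\|\le1$. Then for all $j\in B$,
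\[
\langle\bw,\XX_j\rangle=\sign(\beta_j)\,\mu+\zeta_j,\qquad \mu:=\frac{\langle\bw,\Ub\rangle}{\tau^2\sqrt s},
\]
with $\mu:=0$ if $\tau=0$. Given $(\XX_{B^c},\Ub,\Yb)$, each $\zeta_j$ is centered Gaussian with variance at most one.
\end{lemma}

A poor choice of $\bw$ can make $\mu$ small, but it cannot inflate the noise. We may therefore try polylogarithmically many choices and keep whatever any of them finds. Good weights come from evaluating an approximate score function at an estimate of the index. The estimate is supplied by one of the two pilots below. Let $\cB_m(B^c)$ be the set of vectors in $\cB_{p,m}$ that vanish on $B$. Ties are broken by a fixed rule.

\medskip
\begin{algorithm}[H]
\caption{Pilot estimate $\widehat\bb\in\cB_m(B^c)$}\label{alg:pilot}
\KwIn{$(\XX_{B^c},\Yb)$, a sparsity $m\le|B^c|$, a function $g\in\cD$}
\begin{itemize}
\item[(E)] \emph{Exhaustive pilot.} Output a maximizer of $\sum_{i}g(\bX_i\T\bb,Y_i)$ over $\bb\in\cB_m(B^c)$.
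\item[(S)] \emph{Screening pilot.} Compute $A_j=\sum_i g(0,Y_i)\XX_{ij}$ for $j\in B^c$. Set $\widehat b_j=\pm m^{-1/2}$, with the sign of $A_j$, for the $m$ largest values of $|A_j|$, and $\widehat b_j=0$ elsewhere.
\end{itemize}
\end{algorithm}
\medskip

Put $L=\lceil\log p\rceil$, $t_p=\sqrt{2\log(pL^7)}$ and $\mathcal M=\{\lfloor(1+1/L)^l\rfloor:l\ge0\}\cap[p]$.

\medskip
\begin{algorithm}[H]
\caption{Held-out score thresholding (HST)}\label{alg:HST}
\KwIn{$(\XX,\Yb)$}
\begin{enumerate}
\item Draw i.i.d.\ uniform labels $\omega_1,\dots,\omega_p\in[0,1)$. For $3\le K\le L$ and $1\le k<K$, form the block $B_{K,k}=\{j:k-1\le K\omega_j<k+1\}$.
\item For every block $B$, every $m\in\mathcal M$ with $m\le|B^c|$, all $g,\psi\in\cD_L$ and both signs $\pm$, run the following \emph{test}. Compute $\widehat\bb$ by Algorithm \ref{alg:pilot}. Let $\bw$ be $\psi(\pm\XX\widehat\bb,\Yb)$ scaled to unit length, or $0$ if this vector vanishes. For $j\in B$, put $T_j=\langle\bw,\XX_j\rangle$, and flag $j$ if $|T_j|>t_p$.
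\item Let $\widehat S$ be the set of indices flagged by at least one test. Output a vector $\widehat{\boldsymbol\sigma}\in\{0,\pm1\}^p$ with support $\widehat S$ such that, in each test, $\widehat\sigma_j\sign(T_j)$ is the same for all flagged $j$. Output $0$ if there is no such vector.
\end{enumerate}
\end{algorithm}
\medskip

There are $O(L^6)$ tests. Step 3 is a graph search, in which each flagged index is joined to the first index flagged by the same test. The only input of the algorithm is the data.

\begin{theorem}\label{thm:upper}
Assume (\ref{regime}) and $\liminf\Gamma>\Gamma^*$. Then HST with the exhaustive pilot satisfies
\begin{equation}\label{success}
\inf_{\bbeta\in\cB_{p,s}}\p\big(\widehat{\boldsymbol\sigma}=\pm\sign(\bbeta)\big)\to1 .
\end{equation}
\end{theorem}

\subsubsection{Optimality in nearly linear time}

With the screening pilot, HST uses $np\,(\log p)^{O(1)}$ arithmetic operations.

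\begin{theorem}\label{thm:fast}
Assume (\ref{regime}), $C_V>0$ and $\liminf\Gamma>\Gf$. Then HST with the screening pilot satisfies (\ref{success}). If $J<\infty$ and
\begin{equation}\label{range}
\sqrt\theta\ \ge\ \frac{J-C_V}{J+C_V},
\end{equation}
then $\Gf=\Gamma^*$, so that no procedure of any running time has a smaller threshold.
\end{theorem}

For comparison, we compute the threshold of the selection step DT of DT-SIR. This step sorts the data by $Y$ into $H$ slices of equal size and forms the slice means $\overline X^j_l$ of each predictor. It then keeps the $s$ indices with the largest values of $\sum_{l\le H}(\overline X^j_l)^2$. Let $C_H\le C_V$ be the variance of the conditional mean of $Z$ given which of its $H$ quantile intervals contains $Y$.

\begin{proposition}\label{prop:DT}
Assume (\ref{regime}). Let $Y$ be continuous, let $H$ be fixed and divide $n$, and let $\Gamma\to\Gamma_0\in(0,\infty)$. Put $\Gd=2(1+\sqrt\theta)^2/C_H$. The probability that DT selects $S$ tends to one if $\Gamma_0>\Gd$, and to zero if $\Gamma_0<\Gd$.
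\end{proposition}

By (\ref{order}), we always have $\Gamma^*<\Gd$. If $C_V>0$ and $\theta>0$, then also $\Gf<\Gd$.

\begin{remark}[Bounded sparsity]\label{rem:bounded}
The theorems of \citet{neykov2015} allow $s$ to stay bounded. To cover this case, add to HST the $L$ tests with $B=[p]$ and $\bw$ proportional to $g(0,\Yb)$, $g\in\cD_L$. Then (\ref{success}) holds whenever $\liminf\Gamma>2(1+\sqrt\theta)^2/C_V$, whether or not $s\to\infty$. This is verified at the end of Section \ref{sec:upper}. In particular, any constant above $8/C_V$ is a sufficient rescaled sample size, without sliced stability.
\end{remark}

\section{Numerical Examples}\label{sec:examples}

The values in this section are evaluations of the formulas above, not simulation results. If $Y=\varphi(Z)+N(0,\sigma^2)$ with $\varphi\in C^1$, then $J=\e[\varphi'(Z)^2]/\sigma^2$.

\begin{example}[Linear regression]
For $\varphi(z)=z$ we have $I=\frac12\log(1+\sigma^{-2})$, $J=\sigma^{-2}$ and $C_V=1/(1+\sigma^2)$. Therefore
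\[
\Gamma^*=\max\Big\{\frac{2(1-\theta)}{\log(1+\sigma^{-2})},\ 2\sigma^2(1+\sqrt\theta)^2\Big\},
\]
and (\ref{range}) becomes $\theta\ge(1+2\sigma^2)^{-2}$. Table \ref{tab} gives some values.
\end{example}

\begin{table}[ht]
\centering
\caption{Thresholds for linear regression. For $\Gd$ we show the lower bound $2(1+\sqrt\theta)^2/C_V$, which is valid for every $H$.}\label{tab}
\begin{tabular}{c|ccc|ccc}
\hline
 &\multicolumn{3}{c|}{$\sigma=1$}&\multicolumn{3}{c}{$\sigma=1/2$}\\
$\theta$&$\Gamma^*$&$\Gf$&$\Gd$&$\Gamma^*$&$\Gf$&$\Gd$\\
\hline
$0$&2.89&4.00&4.00&1.24&2.50&2.50\\
$1/9$&3.56&3.56&7.11&1.10&2.22&4.44\\
$1/2$&5.83&5.83&11.66&1.46&1.46&7.29\\
$1$&8.00&8.00&16.00&2.00&2.00&10.00\\
\hline
\end{tabular}
\end{table}

\begin{example}[A nonlinear link]
\citet{neykov2015} simulate $Y=Z+\sin Z+N(0,1)$ with $s=\sqrt p$. Here $J=\frac32+2e^{-1/2}+\frac12e^{-2}\approx2.78$ and $C_V\ge\operatorname{corr}(Z,Y)^2>0.70$. So (\ref{range}) holds and $\Gamma^*=\Gf\approx2.10$, whereas $\Gd>5.82$.
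\end{example}

\begin{example}[Links outside the earlier theory]
For $Y=\sign(Z)$ we have $I=\log2$, $J=\infty$ and $C_V=2/\pi$. Thus $\Gamma^*=(1-\theta)/\log2$ and $\Gf=\pi(1-\theta)$. For $Y=Z^2+N(0,\sigma^2)$ we have $C_V=0$, and DT fails at every finite $\Gamma_0$. Theorems \ref{thm:lower} and \ref{thm:upper} still apply, with $J=4/\sigma^2$.
\end{example}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Choose $\Gamma_0$ with $\limsup\Gamma<\Gamma_0<\Gamma^*$. An estimator may ignore observations, so we can assume that $n=\lfloor\Gamma_0s\log p\rfloor$. Since $2I\le J$, at least one of the following holds:
\begin{itemize}
\item[i.] $\Gamma_0I<1-\theta$;
\item[ii.] $\theta>0$ and $\Gamma_0J<2(1+\sqrt\theta)^2$.
\end{itemize}
In both cases $I<\infty$, so $(Z,Y)$ has a density $q(z,y)$ with respect to the product of its marginals. For $\bz\in\RR^n$, put $\Lambda(\bz)=\prod_iq(z_i,Y_i)$. The likelihood of a vector $\bb$ is $\Lambda(\XX\bb)$, relative to the law $\p_0$ under which $\XX$ and $\Yb$ are independent. Let $\widehat\bbeta$ be the nonnegative vector corresponding to $\widehat S$.

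In case i, choose $\eta>0$ with $\Gamma_0(I+\eta)<1-\theta$. By the law of large numbers, $\Lambda(\Zb)\le e^{n(I+\eta)}$ with high probability. Changing the measure to $\p_0$ on this event gives
\[
\p(\widehat\bbeta=\bbeta)\le o(1)+\binom ps^{-1}e^{n(I+\eta)}\sum_{\bb}\p_0(\widehat\bbeta=\bb)\le o(1)+e^{n(I+\eta)-s\log(p/s)}\to0 .
\]

From now on assume case ii. Let $N(\bbeta)$ be the number of nonnegative $\bb\in\cB_{p,s}$ with $\Lambda(\XX\bb)\ge\Lambda(\XX\bbeta)$. The posterior probability of $\bbeta$ is at most $1/N(\bbeta)$. Hence $\p(\widehat\bbeta=\bbeta)\le\p(N(\bbeta)<x)+1/x$ for every $x>0$, and it suffices to show that $N(\bbeta)\to\infty$ in probability. By symmetry we may fix $S=[s]$.

We will find competitors by removing one index from $S$ and inserting another. The likelihood may be too rough for a Taylor expansion, so we argue differently. We construct a slightly tilted version $\Wb$ of the index with one coordinate removed. Given $(\Wb,\Yb)$, a fresh draw of the index is exchangeable with the true one, and so has a fair chance of being at least as likely. We then show that actual columns of $\XX$ can imitate both the tilted removal and the fresh draw. Two lemmas are needed.

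\begin{lemma}\label{lem:shift}
Let $P=N_n(\mathbf a,h^2\mathbb I)$ and $P'=N_n(\mathbf a+h\bv,h^2\mathbb I)$. For every Borel set $A$,
\[
\sqrt{2\log(1/P(A))}\le\|\bv\|+\sqrt{2\log(1/P'(A))}.
\]
\end{lemma}

\begin{lemma}\label{lem:reverse}
Let $J<\infty$, $\psi\in\cD$ and $\lambda\in[0,1]$. For $\xi\sim N(0,1)$ independent of $(Z,Y)$, put
\begin{equation}\label{W}
W=(1-h^2)Z+(1-\lambda)h^2\psi(Z,Y)+h\sqrt{1-h^2}\,\xi ,
\end{equation}
and let $Q_h$ be the conditional law of $Z$ given $(W,Y)$. Then, as $h\to0$,
\[
\e\,D\big(Q_h\,\big\|\,N(W+\lambda h^2\psi(W,Y),h^2)\big)\le\frac{h^2}2\big(J-J[\psi]\big)+o(h^2).
\]
\end{lemma}

Set $h=s^{-1/2}$ and $\lambda=1/(1+\sqrt\theta)$. Then $(1-\lambda)^2=\theta\lambda^2$ and $nh^2\sim\Gamma_0\log p$. Fix $\kappa\in(0,1)$ with $\Gamma_0\lambda^2J<2\kappa$, and fix $\delta\in(0,1)$. Choose $\eta>0$ so small that
\begin{equation}\label{eta}
\Gamma_0\big(\lambda(\sqrt J+\sqrt\eta)+\sqrt\eta/\delta\big)^2<2\kappa .
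\end{equation}
By Lemma \ref{lem:var} there is $\psi\in\cD$ with $J-J[\psi]<\eta$, and it satisfies $\sqrt{\e\psi(Z,Y)^2}\le\sqrt J+\sqrt\eta$.

Given $(\Zb,\Yb)$, let $A=\{\bz:\Lambda(\bz)\ge\Lambda(\Zb)\}$. Call a vector $\bx\in\RR^n$ \emph{confusable} if $A$ has probability at least $p^{-\kappa}$ under $N_n(\bx,h^2\mathbb I)$.

\paragraph{Step 1: the tilted vector is confusable.}
Define $\Wb$ by applying (\ref{W}) to each observation, with an independent vector $\bxi\sim N_n(0,\mathbb I)$. Let $Q$ be the law of $\Zb$ given $(\Wb,\Yb)$, which is a product measure. Put $\bv=\lambda h\,\psi(\Wb,\Yb)$ and $P'=N_n(\Wb+h\bv,h^2\mathbb I)$.

Given $(\Wb,\Yb)$, the number $Q(A)$ is the upper tail probability of $\Lambda$ under $Q$, evaluated at a sample from $Q$. Therefore $\p(Q(A)<\delta)\le\delta$. By Lemma \ref{lem:reverse}, $\e\,D(Q\|P')\le nh^2\eta/2$ for large $p$. So $D(Q\|P')\le nh^2\eta/(2\delta)$ with probability at least $1-\delta$. The data processing inequality gives $D(Q\|P')\ge Q(A)\log(1/P'(A))-\log2$. Thus, with probability at least $1-2\delta$,
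\[
2\log(1/P'(A))\le nh^2\eta/\delta^2+(2\log2)/\delta .
\]
Moreover $\|\bv\|^2=\lambda^2nh^2(\e\psi(Z,Y)^2+o_P(1))$, since $\psi$ is bounded and Lipschitz in $z$. Lemma \ref{lem:shift} and (\ref{eta}) now show that, for large $p$,
\begin{equation}\label{step1}
\p(\Wb\text{ is confusable})\ge1-3\delta .
\end{equation}

\paragraph{Step 2: some $\Zb-h\XX_j$ with $j\in S$ is confusable.}
For $j\in S$, define $\bxi_j$ by
\[
\Zb-h\XX_j=(1-h^2)\Zb+h\sqrt{1-h^2}\,\bxi_j .
\]
The vectors $\bxi_j$ are jointly Gaussian and independent of $(\Zb,\Yb)$. Each is $N_n(0,\mathbb I)$, and any two have cross-covariance $-\mathbb I/(s-1)$. Let $E$ be the set of $\bx$ for which $(1-h^2)\Zb+h\sqrt{1-h^2}\,\bx$ is confusable. Then (\ref{step1}) states that $\p(\bxi+\bu\in E)\ge1-3\delta$, where
\[
\bu=\frac{(1-\lambda)h}{\sqrt{1-h^2}}\,\psi(\Zb,\Yb).
\]
We have $\|\bu\|^2=\lambda^2\Gamma_0(\e\psi(Z,Y)^2+o_P(1))\,\theta\log p$. By (\ref{eta}), $\|\bu\|^2\le2\kappa\log s$ with high probability.

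Let $\be=\bu/\|\bu\|$, or a fixed unit vector if $\bu=0$. Write $\bxi=\zeta\be+\bxi_\perp$ with $\bxi_\perp$ orthogonal to $\be$, and define
\[
G=\big\{x\in\RR:\ \p(x\be+\bxi_\perp\in E\mid\Zb,\Yb)\ge1-\sqrt\delta\big\}.
\]
Markov's inequality gives $\p(\|\bu\|+\zeta\notin G)\le3\sqrt\delta$. Applying it once more, we see that $G$ has measure at least $1/2$ under $N(\|\bu\|,1)$, with probability at least $1-6\sqrt\delta$. By Lemma \ref{lem:shift}, with probability at least $1-6\sqrt\delta-o(1)$,
\begin{equation}\label{G}
\gamma(G)\ge\exp\Big(-\tfrac12\big(\sqrt{2\kappa\log s}+\sqrt{2\log2}\big)^2\Big)=s^{-\kappa-o(1)} .
\end{equation}

Condition on a value of $(\Zb,\Yb)$ satisfying (\ref{G}), and let $s_0=\lceil s^{(1+\kappa)/2}\rceil$. The variables $x_j=\langle\be,\bxi_j\rangle$, $j\le s_0$, form a centered Gaussian vector. Its covariance has the eigenvalue $s/(s-1)$ with multiplicity $s_0-1$, and the simple eigenvalue $(s-s_0)/(s-1)$. Its divergence from $N_{s_0}(0,\mathbb I)$ is therefore $O(s_0^2/s^2)=o(1)$, and so the total variation distance is $o(1)$. As $s_0\gamma(G)\to\infty$, with high probability some $x_j$ lies in $G$. Let $j^*$ be the first such index.

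The family $(\bxi_j-x_j\be)_j$ is independent of $(x_j)_j$, and each of its members is distributed as $\bxi_\perp$. By the definition of $G$, we get $\bxi_{j^*}\in E$ with conditional probability at least $1-\sqrt\delta$. In total, $j^*$ exists and $\Zb-h\XX_{j^*}$ is confusable with probability at least $1-7\sqrt\delta-o(1)$.

\paragraph{Step 3: many insertions beat the truth.}
The event just described and the index $j^*$ are determined by $(\XX_S,\Yb)$. The columns $\XX_k$, $k\notin S$, are i.i.d.\ standard Gaussian and independent of $(\XX_S,\Yb)$. On that event, the events
\[
\Lambda(\Zb-h\XX_{j^*}+h\XX_k)\ge\Lambda(\Zb),\qquad k\notin S,
\]
are thus conditionally independent, and each has probability at least $p^{-\kappa}$. Each one that occurs contributes the support $(S\setminus\{j^*\})\cup\{k\}$ to $N(\bbeta)$. Since $(p-s)p^{-\kappa}\to\infty$, we conclude that $\limsup\p(N(\bbeta)<x)\le7\sqrt\delta$ for every $x$. Letting $\delta\to0$ completes the proof. \qed

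\section{Proof of Theorems \ref{thm:upper} and \ref{thm:fast}}\label{sec:upper}

The plan is to show that no test makes a mistake, and then to exhibit one fixed choice of $(K,g,\psi)$ whose tests flag all of $S$. Take any sequence $\bbeta\in\cB_{p,s}$. Choose $\Gamma_0$ above the relevant threshold, $\Gamma^*$ or $\Gf$, such that $n\ge\Gamma_0s\log p$ for all large $p$.

\paragraph{Step 1: no test makes a mistake.}
Given the labels, Lemma \ref{lem:gauss} applies to every test. The probability that some test has a noise term with $|\zeta_j|>t_p$ is at most $O(L^6)\cdot p\cdot2e^{-t_p^2/2}=O(1/L)$. Outside this event, every flagged $j$ belongs to $S$ and satisfies $\sign(T_j)=\sign(\beta_j)\sign(\mu)$, where $\mu$ depends only on the test. So $\widehat S\subset S$, and the signs of $\bbeta$ satisfy all the constraints in step 3 of Algorithm \ref{alg:HST}.

\paragraph{Step 2: the pilot is accurate.}
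For $c\in[0,1)$, let $V_c=\sqrt c\,Z+\sqrt{1-c}\,\xi$, with $\xi\sim N(0,1)$ independent of $(Z,Y)$. Let $\cI(c)$ be the mutual information between $V_c$ and $Y$. Then
\begin{equation}\label{Ic}
\cI(c)<\infty,\qquad \cI(c)\le\frac c{c'}\,\cI(c')\ \text{ for }c\le c',\qquad \lim_{c\uparrow1}\cI(c)=I .
\end{equation}
The first claim holds because $\cI(c)$ is at most the mutual information between $V_c$ and $Z$. The second follows from (\ref{LSI}). For the third, note that $I\ge\cI(c)\ge\e\,\bar g(V_c,Y)\to I[g]$ for every $g\in\cD$, and use Lemma \ref{lem:var}.

Fix $K\ge3$ and put $c_K=1-2/K$. For a block $B$, write $\tau^2=|S\cap B|/s$ and $s'=|S\setminus B|$. Call a deterministic sequence $(\bbeta,B,m)$ \emph{$K$-regular} if
\[
\tau^2\to2/K,\qquad m\le s',\qquad m/s'\to1 .
\]
The target of the pilot is the unit vector $\bb^*=\bbeta_{B^c}/\sqrt{1-\tau^2}\in\cB_{s'}(B^c)$.

\begin{lemma}\label{lem:pilot}
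Suppose that either (a) the pilot is exhaustive and $\Gamma_0\cI(c_K)>1-\theta$, or (b) the pilot is screening and $\Gamma_0C_V>2(1-\theta)$. Then for every $\delta\in(0,1)$ there is $g\in\cD$ such that, along every $K$-regular sequence, $|\langle\widehat\bb,\bb^*\rangle|\ge1-\delta$ with high probability.
\end{lemma}

\paragraph{Step 3: one test flags the support within its block.}
Choose a finite $J_0<J$ with $\Gamma_0J_0>2(1+\sqrt\theta)^2$. By Lemma \ref{lem:var}, there is $\psi\in\cD$ with $J[\psi]>J_0$. The quantity
\[
J_c[\psi]=\e\big[2Z\psi(V_c,Y)-2\sqrt c\,\psi'(V_c,Y)-\psi(V_c,Y)^2\big]
\]
is continuous in $c$ and tends to $J[\psi]$ as $c\uparrow1$. Using also (\ref{Ic}), fix $K$ so large that $J_{c_K}[\psi]>J_0$ and the hypothesis of Lemma \ref{lem:pilot} holds.

Consider a $K$-regular sequence, and put $c=1-\tau^2$, $V=\bX\T\bb^*$ and $U=\bX\T\bbeta_B$. Then $V=\sqrt c\,Z+\tau\xi$ with $\xi\sim N(0,1)$ independent of $(Z,Y)$, and $U=\tau^2Z-\tau\sqrt c\,\xi$. Gaussian integration by parts in $\xi$ gives
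\[
\e\big[2\tau^{-2}U\psi(V,Y)-\psi(V,Y)^2\big]=J_c[\psi].
\]
For a unit vector $\bb$, define
\[
a(\bb)=\frac{\langle\psi(\XX\bb,\Yb),\Ub\rangle}{n\tau^2},\qquad d(\bb)=\frac{\|\psi(\XX\bb,\Yb)\|^2}{n}.
\]
By Chebyshev's inequality, $2a(\bb^*)-d(\bb^*)\to J_{c_K}[\psi]$ in probability.

Next we replace $\bb^*$ by the pilot. An $n\times k$ standard Gaussian matrix has operator norm at most $\sqrt n+\sqrt k+x$ with probability at least $1-e^{-x^2/2}$ \citep[Theorem II.13]{davidson2001}. Take $k=2s$ and $x=\sqrt{6s\log p}$, and apply a union bound over at most $p^{2s}$ sets of columns. With high probability, $\|\XX\bv\|\le C_0\sqrt n\,\|\bv\|$ for all $\bv$ with $\|\bv\|_0\le2s$, where $C_0$ depends only on $\Gamma_0$.

Let $\delta>0$, take $g$ from Lemma \ref{lem:pilot}, and let $\widetilde\bb$ be whichever of $\pm\widehat\bb$ is closer to $\bb^*$. With high probability, $\|\widetilde\bb-\bb^*\|\le\sqrt{2\delta}$, and hence
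\[
\|\psi(\XX\widetilde\bb,\Yb)-\psi(\XX\bb^*,\Yb)\|\le C_0\|\psi'\|_\infty\sqrt{2\delta n}.
\]
Also $\|\Ub\|\le2\tau\sqrt n$ with high probability. By the Cauchy--Schwarz inequality,
\[
2|a(\widetilde\bb)-a(\bb^*)|+|d(\widetilde\bb)-d(\bb^*)|\le C_1\sqrt\delta,
\]
where $C_1$ depends only on $\Gamma_0$, $K$ and $\psi$. Fix $\delta$ with $C_1\sqrt\delta<J_{c_K}[\psi]-J_0$. This also fixes $g$. Then $2a(\widetilde\bb)-d(\widetilde\bb)>J_0$ with high probability. This forces $a(\widetilde\bb)>0$ and $d(\widetilde\bb)>0$.

Since $a^2/d\ge2a-d$ for $d>0$, the test that uses $\widetilde\bb$ and $\psi$ has
\[
\mu=\sqrt{\frac ns}\,\frac{a(\widetilde\bb)}{\sqrt{d(\widetilde\bb)}}\ge\sqrt{\Gamma_0J_0\log p}.
\]
In both tests $\pm\widehat\bb$, we have $\max_{j\in S\cap B}|\zeta_j|\le\sqrt{2\log s}$ with high probability, because $s\,\p(|\xi|>\sqrt{2\log s})\to0$. Finally,
\[
t_p+\sqrt{2\log s}=(1+\sqrt\theta+o(1))\sqrt{2\log p}<\sqrt{\Gamma_0J_0\log p}
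\]
for large $p$. So with high probability this test flags every $j\in S\cap B$.

\paragraph{Step 4: the signs fit together.}
The objects $K$, $g$ and $\psi$ do not depend on $p$, so HST uses them for all large $p$. The labels are independent of the data. With high probability, each of the $K$ intervals $[(k-1)/K,k/K)$ contains a fraction $1/K+o(1)$ of the labels of $S$. Condition on such labels. For each block $B_{K,k}$, let $m$ be the largest element of $\mathcal M$ not exceeding $s'$. Then $m/s'\to1$, so we have a $K$-regular sequence.

By Step 3, with high probability each of the $K-1$ sets $S\cap B_{K,k}$ is flagged entirely by a single test. These sets cover $S$, so $\widehat S=S$ by Step 1. The product $\widehat\sigma_j\sign(\beta_j)$ is constant on each of them. Consecutive sets intersect, so it is constant on $S$. This proves (\ref{success}) for both pilots.

Condition (\ref{range}) is equivalent to $2(1-\theta)/C_V\le2(1+\sqrt\theta)^2/J$. Under it, both maxima in (\ref{thresholds}) equal the Fisher term, by (\ref{order}). This proves the last assertion of Theorem \ref{thm:fast}. \qed

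\medskip
To verify Remark \ref{rem:bounded}, note that Step 1 is unaffected by the added tests and does not use $s\to\infty$. Take $\Gamma_0$ and $C'<C_V$ with $\Gamma_0C'>2(1+\sqrt\theta)^2$ and $n\ge\Gamma_0s\log p$. By (\ref{screen}) below, one added test has $\mu\ge\sqrt{\Gamma_0C'\log p}$ with high probability. Its noise satisfies $\max_{j\in S}|\zeta_j|\le\sqrt{2\log s}+O_P(1)$, so it flags all of $S$.

\section{Discussion}\label{sec:disc}

The sample size needed for exact recovery in model (\ref{model}) depends on the link only through $I$ and $J$, and it can be attained without knowing the link. DT-SIR falls short because it uses the response alone to weight the observations. Weighting them by the response together with an estimate of the index replaces $C_V$ by $J$ in the term that governs the last few coordinates.

\citet{neykov2015} suggested that a computational tradeoff might appear when $s$ is proportional to $p$. For exact recovery with $J<\infty$ and $C_V>0$, there is none. That regime has $\theta=1$, where the critical sample size is $8s\log p/J$ and is reached in nearly linear time. A gap between $\Gamma^*$ and $\Gf$ remains when (\ref{range}) fails. We have not proved that this gap is unavoidable for polynomial time algorithms.

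Our results are asymptotic for a fixed link, and we give no rate that is uniform over links. The search over $\cD_L$ was designed for the proof, and a practical version would fit $g$ and $\psi$ from the data. It would also be of interest to find the threshold for unequal coefficients and for correlated designs.

\appendix

\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We first recall why, for any probability measure $\nu$,
\begin{equation}\label{huber}
\cJ(\nu)=\sup_{u\in C_c^\infty}\int(2zu-2u'-u^2)\,d\nu .
\end{equation}
If $\cJ(\nu)<\infty$ and $\rho=q'/q$, integration by parts gives
\begin{equation}\label{ibp}
\int(zu-u')\,d\nu=\int\rho u\,d\nu\qquad\text{for all }u\in C_c^1 .
\end{equation}
Then (\ref{huber}) follows from the density of $C_c^\infty$ in $L^2(\nu)$. Conversely, if the supremum is finite, the Riesz representation theorem gives $\rho\in L^2(\nu)$ satisfying (\ref{ibp}) for smooth $u$. The distributional derivative of $\nu$ is then the locally finite measure $(\rho-z)\nu$. So $\nu$ has a Lebesgue density $\pi$, and $\pi'=(\rho-z)\pi$ is locally integrable. Hence $q=d\nu/d\gamma$ is locally absolutely continuous with $q'=\rho q$, and $\cJ(\nu)<\infty$.

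Every $u\in C_c^\infty$ is a limit, in the $C^1$ norm, of members of $\cU$ supported in a common compact set. By (\ref{DV}) and (\ref{huber}), each of $D(\nu_y\|\gamma)$, $\cJ(\nu_y)$ and $\e[Z\mid Y=y]^2$ therefore has the form $\sup_{u\in\cU}F_u(y)$. The functions $F_u(y)$ are, respectively,
\[
\int u\,d\nu_y-\log\int e^ud\gamma,\qquad\int(2zu-2u'-u^2)\,d\nu_y,\qquad2u(0)\e[Z\mid Y=y]-u(0)^2 .
\]
Each $F_u(Y)$ is integrable. This shows that the three suprema over $\cD$ are at most $I$, $J$ and $C_V$.

For the reverse inequalities, enumerate $\cU=\{u_1,u_2,\dots\}$. By monotone convergence,
\[
\e\max_{l\le N}F_{u_l}(Y)\uparrow\e\sup_uF_u(Y).
\]
For fixed $N$, the first maximizing index defines a finite Borel partition of $\RR$. Under the law of $Y$, this partition can be approximated arbitrarily well by one whose cells are finite unions of intervals $(a,a']$ with rational or infinite endpoints. Using $u_l$ on the $l$th cell gives a member of $\cD$ whose value is as close as we wish to $\e\max_{l\le N}F_{u_l}(Y)$.

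Finally, (\ref{ibp}) and the Cauchy--Schwarz inequality give $J[\psi]\le2\sqrt{J\,\e\psi^2}-\e\psi^2$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
If $\tau>0$ and $j\in B$, the vector $\XX_j-\beta_j\Ub/\tau^2$ is $N_n(0,(1-\beta_j^2/\tau^2)\mathbb I)$. It is independent of $\XX_{B^c}$, of $\Ub$ and of the noise variables. The vectors $\Yb$ and $\bw$ are functions of these three. Take $\zeta_j=\langle\bw,\XX_j-\beta_j\Ub/\tau^2\rangle$. If $\tau=0$, argue in the same way with $\XX_j$ itself.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
For conjugate exponents $r,r'>1$, H\"older's inequality gives
\[
P'(A)\le P(A)^{1/r}\,\|dP'/dP\|_{L^{r'}(P)}=P(A)^{1/r}e^{(r'-1)\|\bv\|^2/2}.
\]
Thus $2\log(1/P(A))\le2r\log(1/P'(A))+r'\|\bv\|^2$. Minimize over $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reverse}]
Write $\ell=\e[Z\psi(Z,Y)-\psi'(Z,Y)]$ and $v=\e\psi(Z,Y)^2$, so that $J[\psi]=2\ell-v$. Put
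\[
\alpha=\frac{(1-\lambda)h^2}{1-h^2},\qquad T(z)=z+\alpha\psi(z,y).
\]
For small $h$, the map $T$ is an increasing $C^2$ bijection of $\RR$ for every $y$. Let $\widetilde\nu_y$ be the image of $\nu_y$ under $T$. For almost every $y$, the densities $q$ and $\widetilde q$ of $\nu_y$ and $\widetilde\nu_y$ relative to $\gamma$ are locally absolutely continuous, and
\[
\widetilde q(T(z))=q(z)\,\frac{e^{(T(z)^2-z^2)/2}}{T'(z)},\qquad
\frac{\widetilde q\,'}{\widetilde q}(T(z))=\frac1{T'}\Big(\frac{q'}q+TT'-z-\frac{T''}{T'}\Big)(z).
\]
The function $\psi$ involves only finitely many compactly supported $C^2$ functions of $z$. So $T'-1$, $T''$ and $TT'-z$ are all $O(\alpha)$, uniformly in $(z,y)$. Integrating the two identities gives
\[
\e\,D(\widetilde\nu_Y\|\gamma)=I+\alpha\ell+O(\alpha^2),\qquad\e\,\cJ(\widetilde\nu_Y)=J+O(\alpha).
\]
Given $Y=y$, the law of $W/\sqrt{1-h^2}$ is $\widetilde\nu_y^{(c)}$ with $c=1-h^2$. By (\ref{LSI}), the quantity $I_0=\e\,D(\widetilde\nu_Y^{(c)}\|\gamma)$ is finite and satisfies
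\begin{equation}\label{I0}
I_0\ge I+h^2\big((1-\lambda)\ell-J/2\big)+o(h^2).
\end{equation}

Now consider a reference law for $(Y,Z,W)$. Under it, $Y$ has its true marginal and is independent of $(Z,W)$, with $W\sim N(0,1-h^2)$ and $Z\mid W\sim N(W,h^2)$. Equivalently, $Z\sim N(0,1)$ and $W\mid Z\sim N((1-h^2)Z,h^2(1-h^2))$. Compute the divergence of the true law from the reference law by the chain rule, once in the order $Y,Z,W$ and once in the order $Y,W,Z$. This gives
\[
I+\frac{(1-\lambda)^2h^2v}{2(1-h^2)}=I_0+\e\,D\big(Q_h\|N(W,h^2)\big).
\]
Together with (\ref{I0}),
\begin{equation}\label{rev1}
\e\,D\big(Q_h\|N(W,h^2)\big)\le h^2\Big(\frac J2-(1-\lambda)\ell+\frac{(1-\lambda)^2}2v\Big)+o(h^2).
\end{equation}

Shifting the mean of $N(W,h^2)$ by $\lambda h^2\psi(W,Y)$ subtracts from the left side of (\ref{rev1}) the expected log likelihood ratio
\[
\Delta=\lambda\,\e[\psi(W,Y)(Z-W)]-\tfrac12\lambda^2h^2\,\e\psi(W,Y)^2 .
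\]
By (\ref{W}), Gaussian integration by parts in $\xi$, and dominated convergence,
\begin{align*}
\e[\psi(W,Y)(Z-W)]&=h^2\,\e\big[\psi(W,Y)\{Z-(1-\lambda)\psi(Z,Y)\}\big]-h^2(1-h^2)\,\e\psi'(W,Y)\\
&=h^2\big(\ell-(1-\lambda)v\big)+o(h^2).
\end{align*}
So $\Delta=h^2\big(\lambda\ell-\lambda(1-\lambda)v-\lambda^2v/2\big)+o(h^2)$. Subtracting this from (\ref{rev1}) leaves $\frac{h^2}2(J-2\ell+v)+o(h^2)$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}(a)]
Write $I_K=\cI(c_K)$ and $R=(1-\theta)/\Gamma_0<I_K$, and put $\eta=\delta(I_K-R)/7$. By Lemma \ref{lem:var}, applied to the pair $(V_{c_K},Y)$, there is $g\in\cD$ with $\e\,\bar g(V_{c_K},Y)>I_K-\eta$. Let $M=\|\bar g\|_\infty$. Since $g-\bar g$ depends only on $y$, the pilot maximizes
\[
F(\bb)=\frac1n\sum_i\bar g(\bX_i\T\bb,Y_i).
\]
Keep $m$ of the nonzero entries of $\bb^*$ and rescale, to obtain $\bb^\circ\in\cB_m(B^c)$. Then $\langle\bb^\circ,\bbeta\rangle^2=m/s\to c_K$. As $\bar g$ is bounded and Lipschitz in $z$, with high probability
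\begin{equation}\label{truth}
F(\bb^\circ)>I_K-2\eta .
\end{equation}

We now bound $F(\bb)$ uniformly over those $\bb\in\cB_m(B^c)$ for which $r:=|\langle\bb,\bb^*\rangle|\le1-\delta$. Let $\bb_S$ be the part of $\bb$ on $S$, and let $k=\|\bb_S\|_0$. Then
\begin{equation}\label{overlap}
k\ge r\sqrt{ms'}\ge rm .
\end{equation}
Average out the remaining part of $\bb$ by defining
\[
G_k(x,y)=\log\int\exp\Big(\bar g\big(x+\sqrt{1-k/m}\,z,\ y\big)\Big)\gamma(dz).
\]
We have $|G_k|\le M$ and $G_0=0$. Also $\int\exp(G_k(\sqrt{k/m}\,x,y))\,\gamma(dx)=1$ for every $y$.

If $k>0$, the variable $\bX\T\bb_S/\sqrt{k/m}$ is standard normal. By (\ref{overlap}), its squared correlation with $Z$ is
\[
c=(1-\tau^2)r^2m/k\le(1-\tau^2)r .
\]
For large $p$ this is at most $c_K$, since $r\le1-\delta$. By (\ref{DV}) and (\ref{Ic}), for large $p$ and uniformly in $\bb$,
\[
\e\,G_k(\bX\T\bb_S,Y)\le\cI(c)\le\frac c{c_K}I_K\le rI_K+\eta .
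\]
The final bound is trivial for $k=0$. There are at most $3^s$ possible vectors $\bb_S$, and $n/s\to\infty$. By Hoeffding's inequality, with probability at least $1-3^se^{-n\eta^2/(2M^2)}\to1$, all $\bb$ under consideration satisfy
\begin{equation}\label{inside}
\frac1n\sum_iG_k(\bX_i\T\bb_S,Y_i)\le rI_K+2\eta .
\end{equation}

Given $(\XX_S,\Yb)$, the variables $\bX_i\T(\bb-\bb_S)$ are i.i.d.\ $N(0,1-k/m)$. Hence
\[
\e\exp\Big(nF(\bb)-\sum_iG_k(\bX_i\T\bb_S,Y_i)\Big)=1 .
\]
The number $N_k$ of vectors $\bb$ with a given $k$ is at most $6^s\binom p{m-k}$. For $0\le l\le s$ we have $\log\binom pl\le l\log(p/s)+s$. So $\log N_k\le(m-k)\log(p/s)+3s$. By Markov's inequality and a union bound, with probability at least $1-(s+1)e^{-n\eta}\to1$, all $\bb$ satisfy
\begin{equation}\label{outside}
F(\bb)-\frac1n\sum_iG_k(\bX_i\T\bb_S,Y_i)\le\frac{\log N_k}n+\eta\le(1-r)R+2\eta .
\end{equation}
The last step holds for large $p$, because $m-k\le(1-r)s$ by (\ref{overlap}) and $s\log(p/s)/n\le R+o(1)$.

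Adding (\ref{inside}) and (\ref{outside}), we find that every $\bb$ with $r\le1-\delta$ satisfies
\[
F(\bb)\le I_K-(1-r)(I_K-R)+4\eta\le I_K-3\eta .
\]
By (\ref{truth}), no such $\bb$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}(b)]
Choose $C'<C_V$ with $\Gamma_0C'>2(1-\theta)$, and then $g\in\cD$ with $C[g]>C'$. Let $\bw$ be $g(0,\Yb)$ scaled to unit length. Lemma \ref{lem:gauss}, with $[p]$ as the block, gives $\langle\bw,\XX_j\rangle=\sign(\beta_j)\mu+\zeta_j$ for all $j$. Here $\mu=\sqrt{n/s}\,a/\sqrt d$, with $a=\frac1n\sum_iZ_ig(0,Y_i)$ and $d=\frac1n\sum_ig(0,Y_i)^2$. Since $2a-d\to C[g]$ in probability, with high probability
\begin{equation}\label{screen}
\mu\ge\sqrt{\Gamma_0C'\log p}.
\end{equation}

Fix $x>0$ with $2(1-\theta)<x^2<\Gamma_0C'$, and put $t=x\sqrt{\log p}$. The expected number of $j\notin S$ with $|\zeta_j|>t$ is at most $2p^{1-x^2/2}=o(s)$. The expected number of $j\in S$ with $|\zeta_j|\ge\sqrt{\Gamma_0C'\log p}-t$ is also $o(s)$. Call $j\in S\setminus B$ good if $\sign(\beta_j)\langle\bw,\XX_j\rangle>t$. Then $s'-o_P(s)$ indices are good, and only $o_P(s)$ other indices of $B^c$ have $|\langle\bw,\XX_j\rangle|>t$.

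Since $m=s'-o(s)$, the $m$ selected indices include $s'-o_P(s)$ good ones, each with the correct sign. Hence $\langle\widehat\bb,\bb^*\rangle\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:DT}]
Let $\mathbf P$ be the orthogonal projection onto the $H$-dimensional space of vectors that are constant on slices. DT ranks the indices by $\|\mathbf P\XX_j\|$. The empirical slices and the population quantile intervals assign only $o_P(n)$ observations differently. By the Cauchy--Schwarz inequality and the law of large numbers, $\|\mathbf P\Zb\|^2/n\to C_H$ in probability. So $\mathbf m=\mathbf P\Zb/\sqrt s$ has length $(x+o_P(1))\sqrt{\log p}$, where $x=\sqrt{\Gamma_0C_H}$.

Condition on $(\Zb,\Yb)$, and use an orthonormal basis of the range of $\mathbf P$. Jointly in distribution,
\[
\mathbf P\XX_j=\mathbf G_j\quad(j\notin S),\qquad\sign(\beta_j)\mathbf P\XX_j=\mathbf m+\mathbf G_j-\overline{\mathbf G}\quad(j\in S).
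\]
Here the $\mathbf G_j$ are i.i.d.\ $N_H(0,\mathbb I)$, and $\overline{\mathbf G}=o_P(1)$ is their mean over $S$. Measure all lengths in units of $\sqrt{\log p}$. Then $\max_{j\notin S}\|\mathbf G_j\|\to\sqrt2$ and $\max_{j\in S}\|\mathbf G_j\|\to\sqrt{2\theta}$ in probability. So DT succeeds with high probability if $x>\sqrt2+\sqrt{2\theta}$, that is, if $\Gamma_0>\Gd$.

If $x<\sqrt2$, any fixed $j\in S$ has a statistic tending to $x$, and DT fails with high probability. If $\sqrt2\le x<\sqrt2+\sqrt{2\theta}$, take the $j\in S$ that minimizes $\langle\mathbf G_j,\mathbf m\rangle$. The component of this $\mathbf G_j$ along $\mathbf m$ tends to $-\sqrt{2\theta}$. Its orthogonal component is independent of the choice of $j$, and tends to zero in our units. Its statistic therefore tends to $x-\sqrt{2\theta}<\sqrt2$, and DT again fails with high probability.
\end{proof}

\end{document}
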